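\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}{\medskip\noindent{\bf Proof:} }{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{Billiards in Convex Polygons Are Hard to Predict}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is PSPACE-hard to decide whether a billiard path in a convex polygon with rational vertices ever hits a given side, even when the number of sides is fixed. In particular, ray tracing among flat mirrors is PSPACE-hard in the plane. A robust, time-bounded form of the problem is PSPACE-complete. The proof uses the quadratic rescaling idea of Hooper and Schwartz. We construct one convex polygon whose small perturbations, after rescaling, run a universal computer.
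\end{abstract}

\section{Introduction}

This paper is about the cost of predicting a billiard path in a polygon. One can always follow the path one bounce at a time, but the number of bounces can be exponential in the length of the input. The question is whether there is a shortcut.

Reif, Tygar and Yoshida \cite{RTY} studied this as the {\it ray tracing problem\/}: given an optical system and a light ray, decide whether the ray reaches a given position. They proved that it is undecidable for some classes of systems and PSPACE-hard for more restricted ones. See also \cite{Moo}. Their lower bounds are three dimensional, and they left the planar case open.

Planar systems are known to compute if one allows more than a single ray and flat mirrors. With many colliding balls, prediction is PSPACE-complete \cite{FT}, \cite{DHHL}. Miranda and Ramos \cite{MR} simulate Turing machines with one ball, on tables with parabolic arcs and infinitely oscillating walls. Adejoh, Jakoby, Mohanty and Schindelhauer \cite{AJMS} do so with idealized thin lenses. In these last two constructions, a curved wall or a lens shifts a tape by rescaling the width of a beam. Flat mirrors cannot do this, and polygonal billiards have zero entropy \cite{K}.

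For flat mirrors in the plane, the closest earlier result is an algorithm. Eppstein \cite{E}, using \cite{EN}, finds the fate of a ray in polynomial time when the mirrors have integer endpoints and are horizontal, vertical or diagonal. He asks how far this extends to other slopes, and what the complexity of the problem is then. We know of no earlier hardness result for one ray and flat mirrors in the plane.

Throughout, {\it rational\/} refers to coordinates and never to angles. Numbers are written in binary. A billiard path stops if it hits a vertex. Our main result is as follows.

\begin{theorem}\label{main}
There is an integer $s$ for which the following problem is PSPACE-hard. Given a convex $s$-gon with rational vertices, one of its sides $E$, and a rational starting point and direction, decide whether the billiard path ever hits $E$.
\end{theorem}

In our instances the path starts perpendicular to a side, and it either hits $E$ or is periodic. All the polygons can be taken in an arbitrarily small neighborhood of one fixed polygon. Removing $E$ gives the optical version.

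\begin{corollary}\label{mirrors}
Given a rational ray and pairwise disjoint segment mirrors in the plane, with integer endpoints, it is PSPACE-hard to decide whether the ray escapes to infinity. It is also PSPACE-hard to decide whether the ray reaches a given rational point. Both statements hold for a fixed number of mirrors.
\end{corollary}

So, unless P${}={}$PSPACE, Eppstein's theorem does not extend to arbitrary rational slopes. The lower bound is sharp for paths that can be followed numerically.

\begin{theorem}\label{complete}
Add an integer $T$ to the input of Theorem \ref{main}. Suppose it is promised that, until the path hits $E$ or makes $T$ bounces, the line through each of its segments has distance at least $1/T$ from every vertex. Then deciding whether the path hits $E$ within $T$ bounces is PSPACE-complete.
\end{theorem}

For infinitesimal perturbations of a polygon we get undecidability.

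\begin{theorem}\label{turing}
There is a family of convex polygons $P_t$, $0\le t<t_0$, with vertices in $\Q(t)^2$ and a marked side $E$, which has the following property. From any Turing machine one can compute a starting point and a direction in $\Q(t)^2$ such that the number $r(t)\le\infty$ of bounces before the path hits $E$ behaves as follows.
\begin{enumerate}
\item If the machine halts on the blank tape, then $r(t)$ is finite and constant for small $t>0$.
\item Otherwise $r(t)\to\infty$ as $t\to0$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark:} We do not determine whether the problem in Theorem \ref{main}, which has no time bound, is decidable. Theorem \ref{turing} is about a family of polygons and does not answer this.

\subsection{Overview of the Proof}

We begin with a convex polygon which carries a prescribed finite network of billiard paths running from vertex to vertex. The network is a union of loops. Each loop bounds a band of periodic paths, and neighboring loops share an edge, which we call a {\it door\/}.

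Next we tilt some sides by angles proportional to $t$. A path which crosses a door at a small angle now winds many times around a loop. It drifts away from the network, slows down, comes back, and leaves by another door. Its heights at two points of a door, in units of $t$, serve as two integer counters. We show that one trip around a suitable loop can exchange the counters, change them by $1$, or branch on the size of one of them. Wiring such loops together, we run any reversible two-counter program.

\subsection{Quadratic Rescaling}

The method comes from the work of Hooper and Schwartz \cite{HS} on nearly isosceles triangles. Their paths consist of strips, each made of $k$ copies of a periodic block, joined by hinges. They show that these paths live at distance about $k^{-2}$ from a Veech triangle. Their Quadratic Rescaling Theorem says that, at this scale, the trigonometric conditions for a path to clear the vertices become linear.

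We use the same strips, the same scale and the same linearization. The new point is that we let the dynamics choose the length of each strip, and we use these lengths as memory. The limit is then a piecewise affine map, and the theorem is that this map can be universal. We need an error bound that is uniform in the number of strips, so we prove the rescaling statement directly and use no result from \cite{HS}. Piecewise affine maps of this general kind have been used before as models for polygonal billiards; see \cite{CP}.

\subsection{Paper Outline}

In \S\ref{s2} we define networks and realize them in convex polygons. In \S\ref{s3} we perturb the polygon and find the rescaled limit. In \S\ref{s4} we compute the effect of a single loop. In \S\ref{s5} we assemble loops into programs, and in \S\ref{s6} we prove the results stated above.

\section{Networks and Their Polygons}\label{s2}

\subsection{Networks}

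A {\it network\/} is a finite directed graph with the following extra structure. Its nodes are {\it posts\/} and {\it terminals\/}. There are at most three terminals, each of degree one: a source $S$ and two sinks $E$ and $O$. Each terminal is adjacent to a post, and no post is adjacent to two terminals. There is also a set of {\it passes\/}. A pass at the post $V$ is a triple $(e,\epsilon,f)$, where the edge $e$ ends at $V$, the edge $f$ starts at $V$, and $\epsilon$ is a sign. We require:
\begin{itemize}
\item Each end of an edge belongs to at most one pass of each sign.
\item At each post, the passes link the edge-ends into a single simple path, made of one, two or three passes.
\end{itemize}

Suppose that each edge $e$ has a length $\ell_e>0$ and each pass has a real number $\kappa$, called its {\it bend\/}. A {\it state\/} is a triple $(e,y,u)$. We think of it as the height function $x\mapsto y+ux$ on the edge $e=[0,\ell_e]$. The {\it limit map\/} is
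\begin{equation}\label{limit}
(e,y,u)\longmapsto (f,\ y+\ell_eu,\ u-\kappa).
\end{equation}
Here $(e,\epsilon,f)$ is the pass whose sign is that of $y+\ell_eu$, and $\kappa$ is its bend. The map is undefined if there is no such pass.

\subsection{The Realization Lemma}

Our polygons have two long horizontal sides, the {\it walls\/}. A {\it leg\/} of a billiard path is a maximal subpath that bounces only in the walls.

\begin{lemma}[Realization]
For any network there is a convex polygon $P$ with rational vertices, in which the posts are distinct vertices and the edges are billiard paths, such that the following hold.
\begin{enumerate}
\item The sides at a post $V$ can be named $s_\pm(V)$ so that $s_+(V)$ is on the right of every edge arriving at $V$. For each pass $(e,\epsilon,f)$ at $V$, reflection in $s_\epsilon(V)$ takes the last direction of $e$ to the first direction of $f$.
\item An edge between posts has six legs and an odd number of bounces. The edge to $O$ has three legs. The edges at $S$ and $E$ have one leg each.
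\item $O$ is a right-angled vertex. $S$ and $E$ are interior points of sides, and the edge at $S$ is perpendicular to its side.
\item No bounce between consecutive legs is perpendicular. The sides carrying these bounces, and the sides through $S$ and $E$, are each touched only once by the whole network.
\item All bounce points and unit directions are rational. All the lengths $\ell_e$ are rational and greater than $2$.
\end{enumerate}
\end{lemma}

\begin{pf}
We choose mirrors on the unit circle and then pull the two halves of the circle far apart. Write $\zeta(\nu)=\exp(i(\nu-\pi/4))$. The {\it right arc\/} and {\it left arc\/} consist of the points $\zeta(\nu)$ and $-\zeta(\nu)$ with $|\nu|<0.05$. Directions will have the form $\pm\zeta(\alpha)$ with $|\alpha|<0.05$. Reflection in the tangent line at $\pm\zeta(\nu)$ exchanges rightward and leftward directions and replaces $\alpha$ by $2\nu-\alpha$.

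\medskip\noindent{\bf Step 1: The posts.}
Put the posts at distinct rational points of the left arc with $|\nu|<0.001$. Take a small $\delta>0$ such that $\delta/2$ has rational sine and cosine. Through each post $V$ draw the two lines at angles $\pm\delta$ to the tangent. They bound a corner of angle $\pi-2\delta$, whose sides we name as in Item 1.

To one edge-end at $V$ assign the chord at angle $\beta$ to the diameter. If the edge from $S$ ends at $V$, we use this end and take $\beta=0$. Otherwise we take $\beta=\delta/2$. Since the passes at $V$ form a path, the reflection rule in Item 1 assigns a chord to each of the other ends without conflict. The signs alternate along the path, so these chords make angles $2j\delta\pm\beta$ with the diameter, for distinct nonzero integers $j$ with $|j|\le3$.

For small $\delta$, the far endpoints of all the chords are distinct rational points of the right arc with $|\nu|<0.001$. Only the chord for $S$ is a diameter. We put $S$ and $E$ at the far endpoints of their chords.

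\medskip\noindent{\bf Step 2: The directions.}
Consider an edge between posts. Its two chords have far endpoints $X_1$ and $X_5$. Reflection in the tangents at these points prescribes a direction $\alpha_1$ leaving $X_1$ and a direction $\alpha_4$ arriving at $X_5$. Both are less than $0.003$ in absolute value. Choose $X_2,X_4$ on the left arc and $X_3$ on the right arc, with parameters
$$\nu_2,\nu_4\in(0.01,0.02);\qquad \nu_3=\nu_2+\nu_4-\frac{\alpha_1+\alpha_4}{2}.$$
Then the reflections at $X_2,X_3,X_4$ turn $\alpha_1$ into $\alpha_4$. For the edge to $O$ we choose only $X_2$. With generic choices, all the marked points are distinct and none of these reflections is perpendicular. We have now prescribed a direction for every leg, although this direction need not point at the next marked point.

\medskip\noindent{\bf Step 3: Stretching.}
Translate the right arc by $(L,0)$, put $O=(L+1,1)$, and take the lines $y=\pm1$ as walls. When we unfold in the walls, a point $X$ has copies $X+(0,4j)$ with $j\in\Z$. If $X$ is strictly between the walls, a leg aimed at such a copy makes an even number of wall bounces and arrives in its original direction.

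Take a large integer $L$ whose product with the slope of each chord from Step 1 lies in $4\Z$. The line of each chord then passes through a copy of its translated far endpoint. This gives the legs that touch posts. For every other leg, aim at the copy of its endpoint nearest to the prescribed ray. Its direction differs from the prescribed one by $O(1/L)$. At each $X_i$, draw the line that reflects the arriving leg to the departing one. As $L\to\infty$ this line tends to the tangent. At $S$ and $E$ we use the tangents themselves.

Let $P$ be cut out by these lines, the lines at the posts, and the inequalities $|y|\le1$ and $x\le L+1$. For large $L$, each marked point lies strictly inside every half-plane other than its own. For lines at the same end of $P$, this follows from strict convexity of the circle, since the lines at a post cut off only arcs within $2\delta$ of that post. For lines at the other end, it holds because $L$ is large. The point $O$ and the rectangle $[0,L]\times[-1,1]$ lie strictly inside all the slanted half-planes. The legs have slope near $\pm1$, and so all their wall bounces have $0<x<L$. By convexity, the edges are billiard paths in $P$. The last leg to $O$ arrives from the bottom wall. An edge between posts has five bounces at the $X_i$ and an even number in the walls. This gives Items 1--4.

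Finally, fix $L$. Move each leg that does not touch a post to a nearby rational line with rational unit direction, keeping $O$ on its leg. Consecutive legs are transverse, so their new intersection points are rational and close to the old ones. The mirror at such a point is normal to the difference of two rational unit vectors, and so it is a rational line. Items 1--4 persist, and Item 5 follows.
\end{pf}

From now on a network has the edge lengths of a fixed realization $P$. We also write $S$ and $E$ for the sides through these points. Implied constants depend only on $P$ and its network.

\section{The Rescaling Lemma}\label{s3}

\subsection{Bending the Network}

The {\it positive side\/} of an edge is its left side as it leaves a post, and its right side as it arrives at a post. Each bounce exchanges left and right, so these conventions agree in the unfolding of the edge, by Item 2. They also agree across the reflection at a pass.

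Suppose we are given rational bends. Since the passes at each post form a path, we can give every edge-end at a post a rational number $\tau$ so that each pass $(e,\epsilon,f)$ has
$$\kappa=\tau_f-\tau_e.$$
Here $\tau_e$ and $\tau_f$ belong to the ends at the post in question. At each post we set $\tau=0$ on one end. We choose the end leading to $S$ or $E$ when there is one. Each $\tau$ is a signed sum of at most three bends.

Let $\theta(x)=2\arctan(x/2)$. Rotation by $\theta(x)$ is rational in $x$, and $\theta(x)=x+O(|x|^3)$. Rotate each leg at a post about that post, turning its direction toward its positive side by $\theta(\tau t)$. If $\tau\ne0$, the other end of this leg meets a second leg, which touches no post. Keep the line of that second leg fixed. Replace the side where the two legs met by the line that reflects one into the other at their new intersection point. By Item 4, nothing else in the network is affected.

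Call the resulting polygon $P_t$. Its vertices are fixed rational functions, over $\Q$, of the numbers $\tau t$. When these numbers are small, $P_t$ is convex and close to $P=P_0$. The posts, the terminals and the lines of the sides through them have not moved. Each edge is still an exact billiard path, of some length $\ell_e(t)$. When we unfold across a pass, the two edges now meet with turning angle $\theta(\tau_ft)-\theta(\tau_et)$.

\subsection{The Exact Map}

Unfold an edge $e$ of $P_t$ onto the segment $[0,\ell_e(t)]$ of the $x$-axis, with its positive side up. A nearby billiard path unfolds to a line
$$-x\sin\omega+y\cos\omega=Y.$$
The signed distances of this line from the two ends of $e$ are $Y$ and $Y+\ell_e(t)\sin\omega$.

There is a constant $\eta>0$ with the following property. If $|Y|$, $|\omega|$ and all the $|\tau t|$ are less than $\eta$, then the path hits the same sides as $e$. If $e$ ends at the post $V$, the path next hits $s_\epsilon(V)$, where $\epsilon$ is the sign of $Y+\ell_e(t)\sin\omega$. This follows from continuity: there are finitely many edges, and they meet the sides transversely. If $(e,\epsilon,f)$ is a pass, the reflected path is close to $f$. Reflection in $s_\epsilon(V)$ preserves distance from $V$, so the coordinates change by
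\begin{equation}\label{exact}
(e,Y,\omega)\longmapsto\big(f,\ Y+\ell_e(t)\sin\omega,\ \omega-\theta(\tau_ft)+\theta(\tau_et)\big).
\end{equation}

\subsection{The Limit}

\begin{lemma}[Rescaling]
There is a constant $c_0>0$ with the following property. Let $(e_j,y_j,u_j)$, for $0\le j<R$, be an orbit of the limit map, and let $y_R$ be the height at the end of its last edge. Suppose that $|y_j|\ge1/4$ for $0<j<R$. Suppose that $M\ge1$ bounds $|y_0|$, all the $|u_j|$, and the absolute values of all the bends. Let
$$0<t\le \frac{c_0}{M^2R^2}.$$
Then the billiard path in $P_t$ with coordinates $(e_0,ty_0,\theta(tu_0))$ follows the edges $e_0,\dots,e_{R-1}$. Its signed distances $Y_j$ from their endpoints satisfy
$$|Y_j-ty_j|\le t/100;\qquad 0\le j\le R.$$
\end{lemma}

\begin{pf}
Suppose the path has followed the orbit as far as the beginning of $e_j$. Comparing Equations \ref{limit} and \ref{exact}, we get
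$$\omega_i-tu_i=O(RM^2t^2);\qquad i\le j.$$
In particular $\omega_i=O(Mt)$. Since $\ell_e(t)=\ell_e+O(Mt)$, we have
$$\ell_{e_i}(t)\sin\omega_i-t\ell_{e_i}u_i=O(RM^2t^2).$$
Summing gives $Y_{j+1}-ty_{j+1}=O(R^2M^2t^2)$, which is at most $t/100$ for small $c_0$. Also $y_i=O(RM)$. Hence $Y_i$, $\omega_i$ and the $\tau t$ are all $O(c_0)$, and we may assume they are less than $\eta$ in absolute value. If $j+1<R$, then $Y_{j+1}$ and $y_{j+1}$ have the same sign, so the path takes the same pass as the orbit. The lemma follows by induction.
\end{pf}

\section{Loops}\label{s4}

\subsection{Doors and Gates}

A {\it loop\/} of sign $\epsilon$ is a cycle of edges linked by passes of sign $\epsilon$. Some of its edges are called {\it doors\/} and the others are {\it plain\/}. We use three kinds of loop.
\begin{itemize}
\item A {\it shift\/} has four edges: entry door, plain edge, exit door, plain edge.
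\item A {\it fork\/} has five edges: entry door, plain edge, exit door 1, exit door 2, plain edge.
\item A {\it join\/} is a fork with all its edges reversed. It has entry doors 1 and 2, and one exit door.
\end{itemize}
The two adjacent doors of a fork or join are {\it twins\/}, and their common post is the {\it middle post\/}. Each door contains an interval of length $1$, its {\it gate\/}. On a twin door the gate is adjacent to the middle post. On any other door it is the initial unit interval.

Along a loop we write $h$ for $\epsilon$ times the height. An orbit stays on the loop for as long as $h>0$ at the posts it reaches. Let $A,B\in\{1/2,3/2,5/2,\dots\}$. The orbit {\it enters with reading\/} $(A,B)$ if $h$ has the values $-A$ and $B$ at the beginning and end of an entry gate. It {\it leaves with reading\/} $(A,B)$ if $h$ has the values $A$ and $-B$ at the beginning and end of an exit gate. If two loops of opposite sign share a door, then leaving one with a given reading is the same as entering the other with that reading.

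\subsection{The Loop Lemma}

\begin{lemma}[Loop]
Fix a loop whose edges have rational lengths greater than $2$. There is a constant $K_1$ such that rational bends can be chosen to give any one of the following behaviors.
\begin{enumerate}
\item {\rm Shift}$(i,j)$, for $i,j\in\{-1,0,1\}$. An orbit entering with $(A,B)$ leaves with $(B+j,A+i)$, provided that $A,B\ge K_1$. If $i=j=0$, this proviso is not needed.
\item {\rm Fork}$(c)$, for an integer $c\ge0$. Suppose that $2A+B>c$. An orbit entering with $(A,B)$ leaves
$$\begin{array}{ll}
\text{by door 1 with }(B+c,\ A-c)&\text{if }A>c;\\
\text{by door 2 with }(c-A,\ 2A+B-c)&\text{if }A<c.
\end{array}$$
\item {\rm Join}$(c)$. For $(A,B)$ as in the two cases of Item 2, an orbit entering by door 1 with $(A-c,B+c)$, or by door 2 with $(2A+B-c,c-A)$, leaves with $(B,A)$.
\end{enumerate}
The bends are affine functions of $c$. The orbit has $|h|\ge1/4$ at every post on the way. Its slopes and its number of steps are $O(A+B+c)$, where $c=0$ for a shift.
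\end{lemma}

\begin{pf}
We first treat shifts and forks. Let $\ell$ be the length of the loop. Unroll the loop onto $\R$, with posts $x_m$, so that the entry gate is $[0,1]$. The next exit gate is $[D-1,D]$ for some $D>2$. For a fork, $D$ is the middle post and the second exit gate is $[D,D+1]$. For a shift, ignore all formulas below that involve $D+1$.

Call a continuous function {\it polygonal\/} if it is affine between consecutive posts. The entry and exit doors have no post of the loop in common. Hence an $\ell$-periodic polygonal function can take any prescribed values at the endpoints of the gates, and these values determine it.

Let $\phi(x)=(x-x_m)(x-x_{m+1})$ on $[x_m,x_{m+1}]$. Then $\phi$ is periodic and $\phi(x)-x^2$ is polygonal. Add a periodic polygonal function to $\phi$ to get a function $\psi$ with
$$\psi(0)=\psi(D)=0;\qquad \psi(1)=\psi(D-1)=1-D;\qquad \psi(D+1)=D+1.$$
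Fix an integer $k$ so large that $g=1/(k\ell)$ satisfies $g\max|\psi|\le1/4$.

Let $\chi$ be the following periodic polygonal function. It vanishes on the entry door. For a fork it equals $c$ on both exit doors, so that $\chi\ge0$ everywhere. For a shift it has $\chi(D-1)=j$ and $\chi(D)=-i$. Now define
\begin{equation}\label{flight}
h(x)=-A+gx(z-x)+g\psi(x)+\chi(x);\qquad z=D+k\ell(A+B).
\end{equation}
This function is polygonal. Its jumps in slope are those of $g\psi+\chi$. So they are periodic, rational, affine in $c$, and independent of $A$ and $B$. We define the bend at each pass to be $-\epsilon$ times the jump. Then $h$ describes an orbit for as long as it is positive at the posts.

Since $A+B$ is an integer, $z\equiv D$ mod $\ell$. Also $g(z-D)=A+B$. Substitution gives
$$h(0)=-A;\qquad h(1)=B;$$
\begin{equation}\label{landing}
h(z-1)=B+\chi(D-1);\qquad h(z)=-A+\chi(D);\qquad h(z+1)=-2A-B+\chi(D+1).
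\end{equation}
For $1\le x\le z-1$ we have $x(z-x)\ge z-1\ge z-D$, and so
$$h(x)\ge B-\tfrac14+\min\chi.$$
This is at least $1/4$ for a fork and for Shift$(0,0)$, since then $\chi\ge0$. For the other shifts it is at least $1/4$ once $K_1$ is large. Thus the orbit enters with $(A,B)$ and stays on the loop until $x=z-1$. Equation \ref{landing} shows that it then leaves as claimed. At the ends of the door by which it enters or leaves, $|h|\ge1/2$, because $h$ is affine on that door and changes sign in the gate. The bounds on the slopes and the number of steps follow from Equation \ref{flight}.

For a join, apply this construction to the reversed loop and use $h(-x)$. The construction did not depend on the position of the entry gate in its door. Reversal exchanges entering with leaving, and exchanges the two entries of each reading. This gives Item 3.
\end{pf}

\noindent{\bf Remark:} Up to periodic terms, Equation \ref{flight} is the flight of a ball under constant gravity. The speed $A+B$ is an integer, so the flight takes a whole number of turns plus the fixed distance $D$. This is why one loop works for counters of every size.

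\section{Programs}\label{s5}

\subsection{Reversible Programs}

A {\it program\/} is a finite flowchart acting on two integer counters $a$ and $b$. Its nodes are connected by directed {\it wires\/} and have three types.
\begin{itemize}
\item An {\it addition\/} has one input and one output. It adds a fixed $(i,j)\in\{-1,0,1\}^2$ to $(a,b)$.
\item A {\it test\/} has a condition $a<m$ or $b<m$, where the {\it threshold\/} $m$ is a nonnegative integer. It has one input, and two outputs marked true and false.
\item A {\it merge\/} is a test run backwards. It has two inputs, marked true and false, and one output. It can be passed only if the truth value of its condition matches the input used.
\end{itemize}
A wire may have a loose end. One loose input may be marked {\it start\/}, and two loose outputs may be marked {\it yes\/} and {\it no\/}. A {\it configuration\/} $(w,a,b)$ consists of a wire and the values of the counters. The {\it shape\/} of a program is the program with its thresholds left unspecified.

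\subsection{The Simulation Theorem}

\begin{theorem}[Simulation]
For each shape there are a realized network, a constant $K_0$, and an edge $d_w$ for each wire $w$, with the following property. Let $K\ge K_0$ be an integer greater than all the thresholds. Encode the configuration $(w,a,b)$ by the state
\begin{equation}\label{code}
(d_w,\,-A,\,A+B);\qquad A=K+a+\tfrac12;\qquad B=K+b+\tfrac12.
\end{equation}
There are bends, given by fixed rational affine functions of $K$ and the thresholds, such that the following holds. For any run of $r$ steps with counters in $[-1,H]$, an orbit of the limit map visits the encoded configurations in order. It does so in $O(r(K+H))$ steps, with slopes $O(K+H)$, and its heights at the posts are at least $1/4$ in absolute value.

The edges for start, yes and no, when present, are linked to $S$, $E$ and $O$ by passes of signs $-$, $+$ and $+$. The bends of these three passes are arbitrary.
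\end{theorem}

\begin{pf}
We replace each node by a group of loops. To {\it connect\/} two loops is to identify an exit door of the first with an entry door of the second, preserving direction. Let $\sigma$ denote a copy of Shift$(0,0)$, which exchanges the two entries of a reading. For a threshold $m$ put $c=K+m$, so that $a<m$ if and only if $A<c$. Thus door 2 corresponds to true and door 1 to false.
\begin{itemize}
\item An addition becomes Shift$(i,j)$ followed by $\sigma$.
\item A test on $a$ begins with Fork$(c)$. For $q=1,2$, exit door $q$ leads to a copy of $\sigma$, then to door $q$ of a separate copy of Join$(c)$, and then to another $\sigma$.
\item A merge on $a$ has a separate Fork$(c)$ for each input $q=1,2$. Exit door $q$ of this fork leads to a copy of $\sigma$, and then to door $q$ of a common Join$(c)$. The join is followed by $\sigma$.
\item For a test or merge on $b$, put an extra $\sigma$ before each input and after each output.
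\end{itemize}
Doors that are not mentioned remain unshared. Connect the groups as the wires prescribe, and let $d_w$ be the door corresponding to $w$.

Every route through a group meets $2$, $4$ or $6$ loops. Give these loops alternating signs, starting with $+$. Then loops sharing a door have opposite signs, and each $d_w$ is crossed from $-$ to $+$. Attach an edge from $S$ to the beginning of the start door. Attach edges from the ends of the yes and no doors to $E$ and $O$. Give the new passes the stated signs.

A twin door is shared only with a shift, and each post of a shift lies on just one of its doors. So a post carries one pass, or two passes with a common edge-end, unless it is a middle post with both twins shared. In that case it carries three passes forming a path. Hence we have a network, and its gates are well defined. It depends only on the shape. We realize it, and then choose the bends by the Loop Lemma.

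No $d_w$ is a twin, so the state in Equation \ref{code} has reading $(A,B)$. Since $a,b\ge-1$ and $K>m$, both $2A+B$ and $2B+A$ exceed $c$. For large $K_0$ we also have $A,B\ge K_1$ for every loop. So the Loop Lemma applies throughout. An addition takes $(A,B)$ to $(A+i,B+j)$. The two routes through a test or a merge on $a$ give
\begin{gather*}
(A,B)\to(B+c,A-c)\to(A-c,B+c)\to(B,A)\to(A,B);\\
(A,B)\to(c-A,2A+B-c)\to(2A+B-c,c-A)\to(B,A)\to(A,B),
\end{gather*}
according as $A>c$ or $A<c$. Thus each group acts as its node does. The estimates come from the Loop Lemma.
\end{pf}

\subsection{A Hard Program}

Recall that deciding the truth of a quantified Boolean formula is PSPACE-complete, and can be done deterministically in linear space.

\begin{lemma}\label{hard}
There is a shape with the following property. From a quantified Boolean formula one can compute, in polynomial time, an integer $N=2^n$, an integer $a_0\in[0,N)$, and thresholds at most $2N$. The run from $({\rm start},a_0,0)$ ends at $({\rm yes},0,0)$ if the formula is true, and at $({\rm no},0,0)$ if it is false. It takes $O(N^2)$ steps, and its counters stay in $[-1,2N]$.
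\end{lemma}

\begin{pf}
We first build an ordinary flowchart, with additions, tests, and {\it unions\/}. A union leads two wires into one with no condition.

Fix a linear-space machine that decides the formulas. Write its padded initial tape, with markers for the head and the ends, as a string of $n$ bits. A finite control can simulate the machine by repeatedly removing the first bit of the string and appending a last bit. It holds a few cells in its own memory, and carries out one step of the machine on each revolution of the string.

Store the string as the binary number $a\in[0,N)$, with initial value $a_0$, and let $b=0$. To remove a bit, first double $a$, by moving it to $b$ one unit at a time and then moving it back two units for one. The test $a<N$ now reveals the bit. If $a\ge N$, move units from $a$ to $b$ until $a<N$. Then clear $a$, move $b$ back to $a$, and subtract $1$. This subtracts $N$. Appending a bit is an addition. When the machine stops, clear $a$ and go to yes or no. The counters stay in $[0,2N)$.

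After every addition, insert tests for $0\le a,b<2N$, and leave their failing outputs loose. Let $\mathcal T$ be the set of all configurations that lead to the final configuration of our run. A member of $\mathcal T$ either meets no further addition, and so has counters $(0,0)$, or passes these tests just after its next addition. So its counters lie in $[-1,2N]$. Hence $\mathcal T$ is a finite tree with $O(N^2)$ vertices, rooted at the final configuration. The initial configuration is a leaf.

We remove the unions by walking around this tree. This device is due to Sipser \cite{S} and to Lange, McKenzie and Tapp \cite{LMT}. Replace each wire $w$ by a forward wire $w^+$ and a backward wire $w^-$, connected as follows.
\begin{itemize}
\item An addition from $w$ to $v$ gives the same addition from $w^+$ to $v^+$, and its inverse from $v^-$ to $w^-$.
\item A union of $w_1,w_2$ into $w$ gives zero additions $w^-\to w_1^-$, $w_1^+\to w_2^-$ and $w_2^+\to w^+$.
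\item Consider a test from $w$ to $w_1,w_2$. Send $w^+$ to $w_q^+$, where $w_q$ is the output selected by the counters. Send $w_q^-$ to $w^-$ if the counters select $w_q$, and to $w_q^+$ otherwise. Each of $w^-,w_1^+,w_2^+$ receives one true branch and one false branch. So this takes three tests and three merges.
\item On the old start wire $w$, lead $w^-$ through a tree of tests that isolates the value $(a_0,0)$, and then through the corresponding tree of merges to $w^+$. Cut the branch carrying $(a_0,0)$. Its second half is the new start wire.
\end{itemize}
This is a program of fixed shape, with thresholds in $\{0,1,a_0,a_0+1,N,2N\}$.

Suppose the subtree of $\mathcal T$ rooted at a configuration $\gamma$ does not contain the initial configuration. By induction on the height of this subtree, the new program leads from $\gamma^-$ to $\gamma^+$ within it. So, if $\gamma$ is on the original run and $\gamma'$ is its successor, the new program leads from $\gamma^+$ to $(\gamma')^+$. It therefore reaches the forward copy of the root. A run that ends cannot repeat a configuration, so it has $O(|\mathcal T|)$ steps.
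\end{pf}

\section{Proofs of the Main Results}\label{s6}

\subsection{Proof of Theorem \ref{main}}

Apply the Simulation Theorem to the shape in Lemma \ref{hard}. This fixes the polygon $P$, and hence the number of sides. Given a formula, let $K$ be the least integer exceeding both $2N$ and $K_0$. Let $(A,B)$ encode $(a_0,0)$.

There are three bends left to choose. Give the pass from $S$ the bend $-(A+B)$. Then the state with height $-A$ and slope $0$ on the edge from $S$ maps to the encoded initial configuration. Give the pass to $E$ the bend $0$. Choose the bend of the pass to $O$ so that the orbit of the state encoding $({\rm no},0,0)$ arrives at $O$ with height $1/20$. This is a linear condition, with a rational solution of size $O(N)$.

We get an orbit from $S$ to $E$ or $O$ which satisfies the hypotheses of the Rescaling Lemma, with $M=O(N)$ and $R=O(N^3)$. Take
$$t=c_1N^{-8},$$
where $c_1$ is a small fixed positive rational. The vertices of $P_t$ have $O(n)$ bits and can be computed in polynomial time. Our billiard path starts on the side $S$, perpendicular to it, at signed distance $Y_0=-tA$ from the edge. These data are rational.

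If the formula is true, the path follows the orbit and hits $E$. Suppose the formula is false. Then the path approaches the corner $O$ without having touched $E$, at a signed distance
$$Y_*\in[0.04t,\,0.06t].$$
It bounces in both sides of the right angle, and returns along the image of its line under the half-turn about $O$.

Consider a second path, which starts perpendicular to $S$ at signed distance $Y_0-2Y_*$. The first path has $|Y_j|\ge0.24t$ at every post, and $2Y_*\le0.12t$. By Equation \ref{exact}, the second path takes the same passes, has the same angles $\omega_j$, and has signed distances $Y_j-2Y_*$. It therefore approaches $O$ parallel to the first path, at signed distance $-Y_*$.

So, after the corner, the first path is the second path run backwards. It hits $S$ perpendicularly and then retraces its whole course. As with the perpendicular orbits of \cite{CHK}, it is periodic. It never hits $E$. This completes the proof.

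\subsection{Proof of Theorem \ref{complete}}

In the instances above, until the path hits $E$, the line through each segment has distance at least $t/25$ from every vertex of $P_t$. We have just checked this for the post or corner being passed. The short segment that cuts the corner $O$ is close to a fixed line which meets $P$ only at $O$. Every other segment is close to one of the finitely many segments of the network, and the line through such a segment meets no vertex of $P$ except possibly at an endpoint. So the remaining distances are bounded below by a constant. For small $c_1$, the integer $T=\lceil25/t\rceil$ also exceeds the $O(N^3)$ bounces needed to reach $E$. This proves hardness.

For the upper bound, represent an oriented line by its unit direction $v$ and its signed distance $p$ from the origin. Suppose the polygon lies in the disc of radius $\rho\ge1$ about the origin. Reflection in a side acts by
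$$(v,p)\longmapsto(Uv,\ -p+w\cdot v),$$
where $U$ is a rational orthogonal matrix and $w$ is a rational vector with $|w|\le2\rho$. If we round to accuracy $\xi$ at each bounce, then after $T$ bounces the errors in $v$ and $p$ are $O(T\xi)$ and $O(\rho T^2\xi)$. With polynomially many bits, we therefore know the signed distance from the line to each vertex to within $1/(2T)$. By the promise, this determines its sign. Since the polygon is convex, these signs determine the next side hit. So we can follow the path in polynomial space.

\subsection{Proof of Corollary \ref{mirrors}}

Remove the side $E$ from $P_t$. Shorten each other side at both ends by less than $t/100$, keeping the endpoints rational. The resulting mirrors are disjoint, and they still contain all the other bounce points considered above. If the formula is true, the ray leaves the convex polygon through $E$ and escapes. Otherwise it is periodic. This proves the first statement.

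Fix a small rational $\lambda>0$ such that all segments of the network, except the one at $S$, have distance more than $3\lambda$ from the point $S$. Start the ray at distance $2\lambda$ along its first segment, and take as target the point at distance $\lambda$. A periodic ray returns through the target. An escaping ray does not, if $c_1$ is small. Since PSPACE is closed under complement, this proves the second statement. Clearing denominators makes the endpoints integers.

\subsection{Proof of Theorem \ref{turing}}

We use a theorem of Morita \cite{Mor}: every deterministic Turing machine is simulated by a deterministic reversible machine with two nonnegative counters. An instruction of such a machine leads from one state to another. It either adds $-1$, $0$ or $1$ to a counter, or requires a counter to be zero, or requires it to be positive. Two distinct instructions with the same source, or with the same target, must be the zero and positive instructions for one counter.

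Apply this to a universal Turing machine. We get a single counter machine and, computably in a given Turing machine, an initial configuration. The run from this configuration reaches the final state if the Turing machine halts on the blank tape, and continues forever otherwise.

This counter machine is a program in our sense. Each state is a wire, and the final state is yes. A zero or positive instruction is a wire from a test with threshold $1$ to a merge with threshold $1$. Apply the Simulation Theorem with a fixed $K$, and give the pass to $E$ the bend $0$. The terminals $S$ and $O$ are not needed. All the bends are now fixed, so we have a single family $P_t$.

Let $(d_w,y_0,u_0)$ encode the initial configuration. Take the line with coordinates $(d_w,ty_0,\theta(tu_0))$, and start one unit beyond its nearest point to the initial post of $d_w$. This point and direction lie in $\Q(t)^2$ and are computable from the configuration.

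By the Rescaling Lemma, any finite part of the limit orbit is followed by the billiard path for all small $t>0$. If the machine halts, the orbit reaches $E$ along a fixed sequence of edges, and so $r(t)$ is finite and constant for small $t$. If it does not halt, the orbit continues forever without using the edge to $E$, and so $r(t)\to\infty$. This completes the proof.

\end{document}
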